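\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator*{\lcm}{lcm}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Artin exponents for compact Lie groups]{Artin exponents for compact Lie groups\\ and complex oriented cohomology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal constant in Fausk's Artin induction and restriction
theorems for a compact Lie group $G$. We also remove their hypothesis for
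complex oriented Borel cohomology theories. Fausk's constant then still works
when $G$ is finite, and its cube works for every $G$. In particular, the order
of a finite group $G$ annihilates the torsion in the complex cobordism and the
Morava $E$-theory of $BG$. At each finite height, the optimal constant works
for all $p$-groups with a large enough normal elementary abelian subgroup.
\end{abstract}
\maketitle

\section{Introduction}
By Artin's theorem, $|G|$ times the trivial character of a finite group $G$ is
an integral combination of characters induced from cyclic subgroups. Lam
\cite{lam} studied how far the factor $|G|$ can be lowered. Fausk \cite{fau}
extended Artin's theorem to compact Lie groups and to equivariant cohomology
theories on which a certain ideal of the Burnside ring acts trivially.

We improve Fausk's theorem in two directions. First, we determine the best
constant for every compact Lie group. Second, we prove the theorem for all
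complex oriented Borel theories without any assumption on the action of the
Burnside ring. The second result is the main one.

Let $G$ be a compact Lie group and let $0\le n\le\infty$. Let $\aaa_n$ be the
set of conjugacy classes of closed abelian subgroups $A$ such that
$W_GA=N_GA/A$ is finite and $\pi_0A$ can be generated by $n$ elements. The last
condition is empty for $n=\infty$. Fausk's constant $|G|_n$ is the least common
multiple of the orders $|W_GA|$ for $(A)\in\aaa_n$. It is the order of $G$ when
$G$ is finite. Let $J_n$ be the ideal of stable self maps of the sphere $S_G$
which have degree zero on $A$-fixed points for all $(A)\in\aaa_n$. A $G$-ring
spectrum $E$ has the \emph{$n$-induction property} if $J_n$ maps to zero in
$E^0_G$.

We call a positive integer $N$ an \emph{$n$-Artin constant} for $E$ if the
following two statements hold. Here $A$ and $B$ run through representatives for
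$\aaa_n$, and $g$ runs through $G$.
\begin{itemize}
\item[(I)] The element $N\cdot 1$ lies in the image of
$\bigoplus_A\ind_A^G\colon\bigoplus_AE^0_A\to E^0_G$.
\item[(R)] For every $E$-module spectrum $M$, every $G$-spectrum $X$ and every
virtual representation $\alpha$, the map
\[ \res\colon M^\alpha_G(X)\to\Eq\Big[\prod\nolimits_AM^\alpha_A(X)
\rightrightarrows\prod\nolimits_{A,B,g}M^\alpha_{B\cap gAg^{-1}}(X)\Big] \]
admits a homomorphism $\psi$ in the other direction with $\psi\circ\res=N$ and
$\res\circ\,\psi=N$.
\end{itemize}
In these terms, \cite[Theorems 1.1 and 1.2]{fau} say that $|G|_n$ is an
$n$-Artin constant whenever $E$ has the $n$-induction property.

Sections \ref{Lie} and \ref{Burnside} contain what we need about compact Lie
groups and their Burnside rings. For $(A)\in\aaa_n$ let $\nu_n(A)$ be the
number of elements $gA\in W_GA$ such that the class of $\langle A,g\rangle$ is
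again in $\aaa_n$. Put
\[ a_n(G)=\lcm_{(A)\in\aaa_n}\ \frac{|W_GA|}{\gcd(|W_GA|,\nu_n(A))},
\qquad\text{so that}\qquad
a_\infty(G)=\lcm_{(A)\in\aaa_\infty}|N_GA/C_GA| . \]
Clearly $a_n(G)$ divides $|G|_n$. In section \ref{Artin} we deduce the
following from the classical congruences for the Burnside ring.

\begin{thm}\label{A}
The integer $a_n(G)$ is an $n$-Artin constant for every $G$-ring spectrum with
the $n$-induction property. For each $G$ and $n$ there is such a ring spectrum
for which both \textup{(I)} and \textup{(R)} fail unless $a_n(G)$ divides $N$.
\end{thm}

Let $k$ be a complex oriented homotopy commutative ring spectrum. We say that
$k$ has \emph{height at most $n$} if, for every prime $p$, the coefficients of
$t,t^2,\dots,t^{p^n}$ in the $p$-series $[p](t)$ generate the unit ideal of
$k^*$. For $n=\infty$ there is no condition. Examples are complex $K$-theory
($n=1$), elliptic cohomology theories ($n=2$), Morava's $E_n$, and $MU$
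($n=\infty$). Let $c(k)$ be the associated Borel $G$-ring spectrum, so that
$c(k)^*_G=k^*(BG)$. In section \ref{Borel} we prove the main theorem.

\begin{thm}\label{B}
Let $1\le n\le\infty$, and let $k$ have height at most $n$.
\begin{enumerate}
\item If $G$ is finite, or more generally if its unit component is central,
then $|G|_n$ is an $n$-Artin constant for $c(k)$.
\item For every compact Lie group $G$, the divisor $|G|_0\,a_n(G)^2$ of
$(|G|_n)^3$ is an $n$-Artin constant for $c(k)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{torsion}
For every finite group $G$, the torsion subgroups of $MU^*(BG)$ and
$E_n^*(BG)$ are annihilated by $|G|$. For every compact Lie group they are
annihilated by $(|G|_\infty)^3$ and $(|G|_n)^3$, respectively.
\end{cor}

Generalized characters do not detect torsion, so they cannot prove Theorem
\ref{B}. We use instead a vanishing theorem for products of Euler classes,
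proved in section \ref{Euler}. It shows that for a nonabelian $p$-group $K$,
the virtual $K$-set with $p$ fixed points under $K$ and none under any proper
subgroup is zero in $MU^0(BK)$. The Artin relation is then assembled from
transfers of such elements.

In section \ref{pgroups} we obtain both improvements at once for a large class
of groups. This extends to all finite heights Lam's formula $a_1(P)=|P|/p$ for
a noncyclic $p$-group of odd order.

\begin{thm}\label{C}
Let $1\le n<\infty$, and let $P$ be a finite $p$-group with a normal elementary
abelian subgroup of rank at least $(n+1)(n+2)/2$. Then $a_n(P)=|P|/p^n$, and
this is an $n$-Artin constant for $c(k)$ whenever $k$ has height at most $n$.
\end{thm}

The strongest statement one could hope for is that $a_n(G)$ is an $n$-Artin
constant for $c(k)$ for all $G$. We neither prove nor disprove this. When the
unit component of $G$ is not central we do not know whether $|G|_n$ always
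suffices. Nor do we claim that $c(k)$ has the $n$-induction property.

Artin's theorem for complex oriented theories is due to Hopkins, Kuhn and
Ravenel \cite[Theorem A]{hkr}, for finite $G$ and with $|G|$ inverted. For
compact Lie groups and $n=\infty$, Fausk obtained the constant
$(|G|_\infty)^d$, where $d$ is given by the dimension of a flag manifold
\cite[Theorem 7.4]{fau}. (For $G\le U(m)$ and $n=\infty$, the transfer of the
flag manifold also gives the constant $m!$.) At finite height he treated finite
groups for which $k^0(BG)$ has no $p$-torsion. Szymik \cite{szy} explains the
difficulty in removing this assumption, in view of the examples of Kriz
\cite{kri}. Mathew, Naumann and Noel \cite{mnn} removed it for finite groups,
and treated all $E_n$-local theories, but again with $|G|$ inverted. The power
of $|G|$ that their method requires is governed by a nilpotence exponent which
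depends on $G$. Corollary \ref{local} below gives a power independent of $G$
for these theories as well.

The use of Burnside ring congruences to compute Artin exponents of finite
groups appears in work of Nwabueze \cite{nwa}. Our vanishing theorem is an
analogue in cobordism of Serre's theorem on products of Bocksteins \cite{ser}.
Its proof uses the splitting principle in the manner of Quillen \cite{qui} and
\cite{hkr}. The reduction from Lie groups to their finite $p$-subgroups follows
Feshbach \cite{fes}.

\section{Compact Lie groups}\label{Lie}
Subgroups are closed unless otherwise stated, $G^\circ$ is the unit component,
and $\chi$ is the Euler characteristic. Let $\Phi G$ be the space of conjugacy
classes of subgroups with finite Weyl group. For $H\le G$ let $\omega(H)$ be the
class of $HT$, where $T$ is a maximal torus of $C_GH$.

We use the following facts from \cite[section 2]{fau}. The class $\omega(H)$
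lies in $\Phi G$. The set $\aaa_n$ is a finite set of open and closed points of
$\Phi G$. If $H\le A$ and $(A)\in\aaa_n$, then $\omega(H)\in\aaa_n$. If
$(H)\in\Phi G$, then $(G/K)^H$ is finite for every $K$. The orders $|W_GH|$ for
$(H)\in\Phi G$ have a least common multiple, denoted by $|G|$. Note that
$|G|_0=|W_GT|$ for a maximal torus $T$ of $G$.

\begin{defn}
Let $\nn$ be the set of $(K)\in\Phi G$ such that $K^\circ$ is central in $K$ and
$\pi_0K$ is a nontrivial $p$-group for some prime $p=p_K$. For such $K$ let
$w(K)$ be the largest power of $p$ dividing $p\,|W_GK|$.
\end{defn}

The rest of this section serves to estimate $w(K)$. It is not needed for finite
groups.

Let $g$ be an automorphism of finite order of a torus $T$. Let $d_T(g)$ be the
product of the numbers $1-\zeta$, where $\zeta$ runs, with multiplicity, through
the eigenvalues different from $1$ of $g$ on the Lie algebra of $T$. This is a
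positive integer, and it is a power of $p$ if the order of $g$ is. It is
multiplicative in extensions of tori and invariant under isogeny. If $T^g$ is
finite, then $d_T(g)=|T^g|$.

\begin{lem}\label{torus}
Let a finite $p$-group $B$ act on a torus $T$ with $T^B$ finite. Then
$|T^B|\le d_T(g)^2$ for some $g\in B$.
\end{lem}
\begin{proof}
We show that $|T^B|^{|B|}\le\prod_{g\in B}d_T(g)^2$. If $T_0$ is an invariant
subtorus, then $(T/T_0)^B$ is finite and $|T^B|\le|T_0^B|\,|(T/T_0)^B|$. So we
may assume that $T$ is nontrivial and has no invariant subtori except $1$ and
$T$. Choose $z\in B$ whose image is central of order $p$ in the image of $B$ in
$\operatorname{Aut}(T)$. Then $T^z$ is finite.

Let $g\in B$ and put $T'=(T^g)^\circ$. This subtorus is $z$-invariant, and $z$
and $gz$ agree on it. Hence
\[ |T^B|\le|(T/T')^g|\,|(T')^z|=d_T(g)\,d_{T'}(gz)\le d_T(g)\,d_T(gz). \]
Now take the product over all $g$.
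\end{proof}

\begin{lem}\label{weyl}
Let $(K)\in\nn$. Then $p_K$ divides $|G|_0$. Moreover, $w(K)$ divides
$|G|_0\,d_T(g)^2$ for some maximal torus $T$ and some $g\in N_GT$.
\end{lem}
\begin{proof}
Put $p=p_K$, and let $Q/K$ be a Sylow $p$-subgroup of $W_GK$. The manifold of
maximal tori of $G$ has Euler characteristic $1$. As $Q$ is an extension of a
$p$-group by a torus, its fixed set in this manifold has Euler characteristic
$1$ modulo $p$. So $Q$ normalizes a maximal torus $T$.

The $p$-group $B=KT/T$ is nontrivial, because a subgroup of $T$ with finite
Weyl group is equal to $T$. Therefore $p\,|QT/KT|$ divides $|G|_0$.

Put $T_1=T/(K\cap T)$. An element of $T$ normalizes $K$ if and only if its image
in $T_1$ is fixed by $B$. Thus $T_1^B$ is finite and contains
$(Q\cap T)/(K\cap T)$. By Lemma \ref{torus}, the order of this last group is at
most $d_{T_1}(g)^2$ for some $g\in K$. Both numbers are powers of $p$, and
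$d_{T_1}(g)$ divides $d_T(g)$. The claim follows from
\[ w(K)=p\,|QT/KT|\cdot|(Q\cap T)/(K\cap T)|. \qedhere \]
\end{proof}

\begin{lem}\label{lefschetz}
Let $T$ be a maximal torus, let $g\in N_GT$, and let $A\le G$ be abelian. Then
$d_T(g)$ divides $\chi((G/A)^g)$.
\end{lem}
\begin{proof}
Put $S=T\langle g\rangle$. The manifold $G/A$ is a finite $S$-CW complex with
abelian isotropy groups. So it suffices to prove that $d_T(g)$ divides
$\chi((S/L)^g)$ for abelian $L\le S$. If the fixed set is not empty we may
assume that $g\in L$. Then $S/L$ is the torus $T/(T\cap L)$, on which $g$ acts
by conjugation. If the fixed subgroup is infinite, its Euler characteristic is
zero. Otherwise its order is $d_{T/(T\cap L)}(g)$. This equals $d_T(g)$, since
$g$ centralizes $T\cap L$.
\end{proof}

\section{The Burnside ring}\label{Burnside}
We refer to \cite{td} and \cite[section 4]{fau} for the following description
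of $A(G)=\pi_0^G(S_G)$. It has a basis consisting of the classes $[G/K]$ with
$(K)\in\Phi G$. Write $x(H)$ for the degree of $x\in A(G)$ on $H$-fixed points.
Then $[G/K](H)=\chi((G/K)^H)$ and $x(H)=x(\omega(H))$. The degrees embed $A(G)$
in the ring $C(G)$ of continuous functions $\Phi G\to\zz$, and the embedding is
a rational isomorphism.

Let $\eps_n\in C(G)$ be the characteristic function of $\aaa_n$.

\begin{pro}\label{integral}
An integer $N$ satisfies $N\eps_n\in A(G)$ if and only if $a_n(G)$ divides $N$.
In that case there are integers $c_A$ with
\begin{equation}\label{expansion}
N\eps_n=\sum_{(A)\in\aaa_n}c_A[G/A].
\end{equation}
\end{pro}
\begin{proof}
We recall the congruences of Dress and tom Dieck \cite[section 5.8]{td}. For
$(H)\in\Phi G$ and $f\in C(G)$ put
\[ D_H(f)=\frac1{|W_GH|}\sum_{gH\in W_GH}f(\langle H,g\rangle). \]
The number $D_H([G/K])$ counts the orbits of $W_GH$ on $(G/K)^H$. It is an
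integer, it is zero unless $(H)\le(K)$, and it is $1$ for $H=K$. Write $f$ as a
finite rational combination $\sum q_K[G/K]$. If $(H)$ is maximal among the
classes with $q_H\notin\zz$, then $D_H(f)\notin\zz$. So $f\in A(G)$ if and only
if all $D_H(f)$ are integers.

The set $\aaa_n$ is closed under subconjugacy in $\Phi G$. Hence
$D_H(\eps_n)=0$ for $(H)\notin\aaa_n$, while $D_A(\eps_n)=\nu_n(A)/|W_GA|$ for
$(A)\in\aaa_n$. This proves the first claim. A class which is maximal among
those occurring in the expansion of $N\eps_n$ lies in the support of $\eps_n$.
This proves the second.
\end{proof}

\begin{exmp}
If $G$ is extraspecial of order $p^{2m+1}$, then $a_\infty(G)=p^m$, whereas
$|G|_\infty=p^{2m+1}$. The two constants also differ for connected groups. We
have $a_\infty(SO(3))=6$. For $G=SO(3)^m$ the function $\eps_\infty$ is the
product of those of the factors, so $a_\infty(G)$ divides $6^m$. But the
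diagonal Klein four-group has Weyl group of order $6\cdot4^{m-1}$, which does
not divide $6^m$ for $m\ge2$. (This corrects the value of $|G|_\infty$ in
\cite[Example 2.10]{fau}.)
\end{exmp}

Our proof of Theorem \ref{B} produces the following constant.

\begin{defn}
Let $b_n(G)$ be the least common multiple of $a_n(G)$ and the numbers $w(K)$
for $(K)\in\nn\smallsetminus\aaa_n$.
\end{defn}

\begin{pro}\label{bounds}
Let $n\ge1$. Then $b_n(G)$ divides both $|G|_0\,a_n(G)^2$ and $r\,|G|$, where $r$
is the product of the primes dividing $|G|_0$. If $G^\circ$ is central, then
$b_n(G)$ divides $|G|_n$.
\end{pro}
\begin{proof}
Let $T$ be a maximal torus, let $g\in N_GT$, and let $C$ be the closure of
$\langle g\rangle$. Then $\omega(C)\in\aaa_1\subset\aaa_n$. Evaluating
\eqref{expansion} at $C$ gives $a_n(G)=\sum c_A\,\chi((G/A)^g)$. So $d_T(g)$
divides $a_n(G)$ by Lemma \ref{lefschetz}. The first two bounds now follow from
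Lemma \ref{weyl}.

If $G^\circ$ is central, it lies in every subgroup with finite Weyl group. Then
$|G|_n=|\pi_0G|$, and $w(K)$ divides $|\pi_0K|\,|W_GK|=|N_GK/G^\circ|$.
\end{proof}

We next introduce the elements from which multiples of $1-\eps_n$ will be built.
Let $V\ne1$ be an elementary abelian $p$-group. For $L\le V$ write
$|V:L|=p^{j(L)}$, and put
\[ \theta_V=\sum_{L\le V}(-1)^{j(L)}p^{(j(L)-1)(j(L)-2)/2}\,[V/L]\in A(V). \]
The M\"obius function of the subgroup lattice is
$\mu(L,V)=(-1)^jp^{j(j-1)/2}$ with $j=j(L)$. Therefore
$\theta_V(H)=p\sum_{L\ge H}\mu(L,V)$. This is $p$ for $H=V$ and zero otherwise.

\begin{defn}
A \emph{$p$-pair} $(K,Z)$ consists of a compact Lie group $K$ and a central
subgroup $Z$ such that $K/Z$ is a nontrivial finite $p$-group. Let $V(K,Z)$ be
the Frattini quotient of $K/Z$. Let $\theta_{K,Z}\in A(K)$ be the inflation of
$\theta_{V(K,Z)}$.
\end{defn}

Thus $\theta_{K,Z}(H)$ is $p$ if $HZ=K$, and zero otherwise. Let $K\le G$ and
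$(H)\in\Phi G$. For a $K$-space $Y$, the fiber of $(G\times_KY)^H\to(G/K)^H$
over $gK$ is $Y^{g^{-1}Hg}$. It follows that
\begin{equation}\label{marks}
(\ind_K^G\theta_{K,Z})(H)=p\cdot\#\{gK\in(G/K)^H:(g^{-1}Hg)Z=K\}.
\end{equation}

\begin{lem}\label{delta}
Let $(K)\in\nn$. The function $\ind_K^G\theta_{K,K^\circ}$ on $\Phi G$ has the
value $p_K|W_GK|$ at $(K)$ and vanishes elsewhere.
\end{lem}
\begin{proof}
A subgroup of $K$ with finite Weyl group in $G$ is centralized by $K^\circ$, so
it contains $K^\circ$. The condition in \eqref{marks} therefore says that
$g^{-1}Hg=K$.
\end{proof}

\section{Artin induction}\label{Artin}
All our Artin constants come from the following criterion. The argument is the
usual one; compare \cite[section 5]{fau}.

\begin{pro}\label{criterion}
Let $E$ be a $G$-ring spectrum and let $N$ be a positive multiple of $a_n(G)$.
If $N(1-\eps_n)\in A(G)$ maps to zero in $E^0_G$, then $N$ is an $n$-Artin
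constant for $E$.
\end{pro}
\begin{proof}
By \eqref{expansion} we have $N\cdot1=\sum c_A\ind_A^G1$ in $E_G^0$, which gives
(I). Define $\psi((m_A))=\sum c_A\ind_A^Gm_A$. By Frobenius reciprocity,
$\psi\circ\res$ is multiplication by $N\eps_n$, hence by $N$.

Let $(m_A)$ be in the equalizer. The double coset formula
\cite[Theorem 5.4]{fau} writes $\res^G_B\ind_A^G$ as a finite integral
combination of composites of a conjugation, a restriction to some
$B\cap gAg^{-1}$, and induction to $B$. The coefficients do not depend on the
cohomology theory. The equalizer condition and Frobenius reciprocity then give
\[ \res_B^G\ind_A^Gm_A=(\res^G_B[G/A])\,m_B . \]
Since $N\eps_n$ restricts to $N$ in $A(B)$, we get $\res\circ\,\psi=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The element $a_n(G)(1-\eps_n)$ lies in $J_n$, so the first statement follows
from Proposition \ref{criterion}.

For the second, let $E$ be the zeroth Postnikov section of the cofiber of
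\[ \bigvee_{x\in J_n}S_G\ \vee\bigvee_{(A)\in\aaa_n}G/A_+\longrightarrow S_G , \]
where the map is given by the elements $x$ and the collapse maps. Its Mackey
functor is a quotient of the Burnside Mackey functor, which is the unit for the
right exact product induced by $\wedge$. So the unit map induces an isomorphism
from $\underline\pi_0E$ to $\underline\pi_0(E\wedge E)$. The inverse makes $E$ a
homotopy commutative ring spectrum.

By construction $E$ has the $n$-induction property. Its unit vanishes in $E^0_A$
for $(A)\in\aaa_n$, so $E^*_A=0$. Hence (I) implies that $N=0$ in $E^0_G$. So
does (R), applied to $M=E$ and $X=S_G$. In either case $N=x+y$ in $A(G)$, where
$x\in J_n$ and $y$ is a sum of maps that factor through the spectra $G/A_+$. The
degrees of $y$ vanish on $\Phi G\smallsetminus\aaa_n$ and are equal to $N$ on
$\aaa_n$. So $y=N\eps_n$, and $a_n(G)$ divides $N$ by Proposition
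\ref{integral}.
\end{proof}

\section{Euler classes in complex cobordism}\label{Euler}
Let $V\neq1$ be an elementary abelian $p$-group of rank $r$, with character
group $V^*$. Put $R=MU^*(BV)$, and let $e(\lambda)\in R$ be the Euler class of
$\lambda\in V^*$. We use Landweber's calculation \cite{lan}; see also
\cite{rwy}. If $x_1,\dots,x_r$ are the Euler classes of a basis of $V^*$, then
\[ R=MU^*[[x_1,\dots,x_r]]/([p](x_1),\dots,[p](x_r)). \]
Moreover, $MU^*(BA)$ is torsion free for every finite abelian group $A$. The
presentation shows that, for $\lambda\ne1$, the kernel of restriction from $V$
to $\ker\lambda$ is generated by $e(\lambda)$.

For $U\le V^*$ choose a generator of each subgroup of order $p$ in $U$. Let $e_U$
be the product of the Euler classes of these generators. Two generators of the
same subgroup have Euler classes which divide each other, so the ideal $(e_U)$
does not depend on the choices.

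\begin{lem}\label{cancel}
Let $1\ne\lambda\in U$ and $z\in R$. If $e(\lambda)e_Uz=0$, then $e_Uz=0$.
\end{lem}
\begin{proof}
The relation $[p](e(\lambda))=0$ shows that $e(\lambda)^2$ divides
$p\,e(\lambda)$. As $e(\lambda)$ divides $e_U$, it follows that $p\,e_Uz$ is a
multiple of $e(\lambda)e_Uz$. Now use that $R$ is torsion free.
\end{proof}

Call a class in $R$ \emph{essential} if it restricts to zero on all proper
subgroups of $V$. The image of $\theta_V$ in $R$ is essential.

\begin{lem}\label{essential}
Every essential class $y$ is divisible by $e_{V^*}$.
\end{lem}
\begin{proof}
We show by induction on $|U|$ that $e_U$ divides $y$. The case $U=1$ is trivial.
Let $U=U'\times\langle\xi\rangle$, where $\xi$ has order $p$. We may take
$e_U=e_{U'}\prod_{\lambda\in U'}e(\xi\lambda)$. Suppose that
\[ y=z\,e_{U'}\prod_{\lambda\in S}e(\xi\lambda) \]
for a proper subset $S$ of $U'$. This holds for $S=\emptyset$ by induction. We
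show that any $\mu\in U'\smallsetminus S$ can be added to $S$.

Choose a complement to $\langle\xi\rangle$ in $V^*$ containing $U'$. Let $\rho$
be the endomorphism of $V$ whose dual fixes this complement and sends $\xi$ to
$\mu^{-1}$. It is a projection onto $\ker(\xi\mu)$. So $\rho^*$ is an idempotent
ring endomorphism of $R$ with kernel $(e(\xi\mu))$, and
\[ 0=\rho^*y=(\rho^*z)\,e_{U'}\prod_{\lambda\in S}e(\mu^{-1}\lambda). \]
Repeated use of Lemma \ref{cancel} gives $(\rho^*z)e_{U'}=0$. We may therefore
replace $z$ by $z-\rho^*z$, which is divisible by $e(\xi\mu)$.
\end{proof}

The next proof is a form of the divisibility argument familiar from Drinfeld's
level structures.

\begin{lem}\label{height}
If $k$ has height at most $n$ and $r>n$, then $e_{V^*}$ maps to zero in
$k^*(BV)$.
\end{lem}
\begin{proof}
We claim that for each $S\subset V^*$ there is a series $f_S\in R[[t]]$ with
\[ e_{V^*}\,[p](t)=e_{V^*}\,f_S(t)\prod_{\lambda\in S}(t-e(\lambda)). \]
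Assume this for $S$, and substitute $t=e(\mu)$ with $\mu\notin S$. The left side
vanishes. Since $e(\mu)-e(\lambda)$ divides $e(\mu\lambda^{-1})$, Lemma
\ref{cancel} gives $e_{V^*}f_S(e(\mu))=0$. So we may replace $f_S(t)$ by
$f_S(t)-f_S(e(\mu))$, which is divisible by $t-e(\mu)$. The claim follows by
induction.

Take $S=V^*$, and let $c_j$ be the coefficient of $t^j$ in $[p](t)$. For
$j\le p^n<p^r$ we get $e_{V^*}c_j\in e_{V^*}\cdot(x_1,\dots,x_r)$. These $c_j$
generate the unit ideal in $k^*$. Hence the image of $e_{V^*}$ in $k^*(BV)$ is
annihilated by a power series in the $x_i$ with constant term $1$. Such a series
is a unit.
\end{proof}

We now come to the analogue of Serre's theorem.

\begin{thm}\label{serre}
Let $(K,Z)$ be a $p$-pair with $K$ nonabelian, and let $V=V(K,Z)$. Then
$e_{V^*}$ maps to zero in $MU^*(BK)$.
\end{thm}
\begin{proof}
The group $K$ is nilpotent, and $[K,K]$ is a nontrivial finite $p$-group by
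Schur's theorem. So $K$ has a quotient $\bar K$ whose commutator subgroup is
central of order $p$. The quotient $\bar V$ of $\bar K$ by its center is
elementary abelian, hence a quotient of $V$. The commutator is a nondegenerate
alternating form on $\bar V$, so $|\bar V|=p^{2m}$ with $m\ge1$. Let $Y$ be the
sum of one generator from each subgroup of order $p$ in $\bar V^*$, regarded as
a complex representation. Its Euler class divides $e_{V^*}$. We show that this
Euler class vanishes on $BK$.

Let $W$ be an irreducible representation of $\bar K$ which is nontrivial on the
commutator subgroup. Its character vanishes off the center, so $\dim W=p^m$. The
action on the projective space $\pp(W)$ factors through $\bar V$.

Suppose that $L\le\bar V$ has a fixed point in $\pp(W)$. The components of
$\pp(W)^L$ are the projective spaces of the common eigenspaces of the preimage
of $L$ in $\bar K$. Translation by $v\in\bar V$ multiplies the character of an
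eigenspace by the character of $L$ obtained by pairing with $v$. All characters
of $L$ arise in this way. So each eigenspace has $|L|$ independent translates,
and its dimension is at most $p^m/|L|$. In particular $L\ne\bar V$, and
\[ \dim_{\mathbb C}Y^L=\frac{|\bar V/L|-1}{p-1}\ge\frac{p^{2m-1}}{|L|}
\ge\frac{p^m}{|L|}>\dim_{\mathbb C}\pp(W)^L . \]

Give $\pp(W)$ an equivariant cell structure. For each cell $\bar V/L\times D^j$,
the unit sphere $S(Y^L)$ has dimension greater than $j$. We can therefore
construct an equivariant map $\pp(W)\to S(Y)$ cell by cell. So the Euler class
of $Y$ vanishes on $EK\times_K\pp(W)$. By the projective bundle theorem,
$MU^*(BK)\to MU^*(EK\times_K\pp(W))$ is injective.
\end{proof}

Lemmas \ref{essential} and \ref{height} and Theorem \ref{serre} together give
the following.

\begin{cor}\label{vanish}
Let $(K,Z)$ be a $p$-pair. Let $y\in MU^*(BK)$ be inflated from an essential
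class of $V(K,Z)$; for instance, let $y$ be the image of $\theta_{K,Z}$.
\begin{enumerate}
\item If $K$ is nonabelian, then $y=0$.
\item If $V(K,Z)$ has rank greater than $n$, and $k$ has height at most $n$,
then $y$ maps to zero in $k^*(BK)$.
\end{enumerate}
\end{cor}

\section{Induction theory for Borel cohomology}\label{Borel}
We first show that identities in $MU^0(BG)$ can be checked on finite subgroups.
Results of this kind go back to \cite{fes}.

\begin{lem}\label{detect}
A class in $MU^0(BG)$ is zero if it restricts to zero on every finite subgroup
of prime power order.
\end{lem}
\begin{proof}
The fiber of $MU\to\prod_pMU^\wedge_p$ has rational homotopy groups,
concentrated in odd degrees. The rational cohomology of $BG$ is even. So it is
enough to show that the class vanishes in $h^0(BG)$ for each $h=MU^\wedge_p$.
The groups $h^j(X)$ are naturally profinite for all spaces $X$, so no $\lim^1$
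terms occur below.

Let $T$ be a maximal torus, and let $S/T$ be a Sylow $p$-subgroup of $W_GT$.
Since $\chi(G/S)$ is prime to $p$, the class $[G/S]$ is a unit in $h^0(BG)$.
Hence restriction to $S$ is injective.

Let $T_\infty$ be the discrete group of elements of $p$-power order in $T$. The
quotient $T/T_\infty$ is uniquely $p$-divisible. So $S$ contains a subgroup
$S_\infty$, not closed in general, which is an extension of $S/T$ by $T_\infty$.
Give it the discrete topology. The map $BS_\infty\to BS$ is a mod $p$ homology
equivalence, because $BT_\infty\to BT$ is one. Finally, $S_\infty$ is an
increasing union of finite $p$-groups $S_j$. Thus $h^0(BS)=\lim_jh^0(BS_j)$.
\end{proof}

\begin{thm}[Artin induction for complex oriented theories]\label{main}
Let $G$ be a compact Lie group, let $1\le n\le\infty$, and let $k$ have height at
most $n$. Then $b_n(G)(1-\eps_n)$ maps to zero in $k^0(BG)$. Hence $b_n(G)$ is an
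$n$-Artin constant for $c(k)$.
\end{thm}
\begin{proof}
Put $N=b_n(G)$ and $x=N(1-\eps_n)\in A(G)$. For
$(K)\in\nn\smallsetminus\aaa_n$ put $V_K=V(K,K^\circ)$ and
\[ q_K=\frac{N}{p_K|W_GK|}\in\zz_{(p_K)} . \]
The reduced cobordism of a finite $p$-group is a $\zz_{(p)}$-module. So
$q_K\theta_{V_K}$ is a well defined essential class in $MU^0(BV_K)$. Let
$y_K\in MU^0(BK)$ be its inflation.

If $K$ is nonabelian, then $y_K=0$ by Corollary \ref{vanish}. There remain
finitely many abelian classes. For these, $V_K$ has rank greater than $n$
because $(K)\notin\aaa_n$, so $y_K$ maps to zero in $k^0(BK)$. It therefore
suffices to prove that
\begin{equation}\label{sum}
x=\sum_{(K)\in\nn\smallsetminus\aaa_n}\ind_K^Gy_K\qquad\text{in }MU^0(BG).
\end{equation}
By Lemma \ref{detect} we may check this on a finite $p$-subgroup $P$.

If $p_K\ne p$, then every finite $p$-subgroup of $K$ maps trivially to $V_K$. So
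$y_K$ restricts to zero on such subgroups, and $\res_P^G\ind_K^Gy_K=0$ by the
double coset formula.

For $H\le P$, a group in the class $\omega(H)$ has central unit component, and
its group of components is a quotient of $H$. So either $\omega(H)\in\aaa_n$, or
$\omega(H)$ is a class in $\nn\smallsetminus\aaa_n$ with prime $p$. Let
$\mathcal S$ be the finite set of classes in $\nn\smallsetminus\aaa_n$ with prime
$p$ which are abelian or of the form $\omega(H)$ with $H\le P$. Choose $m$ prime
to $p$ such that $mq_K\in\zz$ for all $(K)\in\mathcal S$. By Lemma \ref{delta},
the two elements
\[ mx\qquad\text{and}\qquad
\sum_{(K)\in\mathcal S}mq_K\,\ind_K^G\theta_{K,K^\circ} \]
of $A(G)$ have the same degree at $\omega(H)$, hence at $H$, for every $H\le P$.
So they have the same restriction to $A(P)$.

It follows that the two sides of \eqref{sum} agree in $MU^0(BP)$ after
multiplication by $m$. This group is the sum of $\zz$ and a $\zz_{(p)}$-module,
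so $m$ can be cancelled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{torsion}]
A multiple of an Artin constant is an Artin constant. So Theorem \ref{B} follows
from Theorem \ref{main} and Proposition \ref{bounds}.

Let $k$ be $MU$ or $E_n$, and let $A$ be an abelian compact Lie group. The ring
$k^*(BA)$ is a power series ring over $k^*(B\pi_0A)$, so it is torsion free
\cite{lan,hkr}. The torsion in $k^*(BG)$ therefore lies in the kernel of $\res$.
By (R), every Artin constant annihilates this kernel.
\end{proof}

Statement (R) applies to every $c(k)$-module. It thus covers Borel homology,
Tate cohomology, and the Borel cohomology of any $k$-module. The theorem also
has consequences for theories with no complex orientation.

\begin{cor}\label{local}
Fix a prime $p$ and $1\le n<\infty$. There is an integer $s=s(n,p)$ such that
$b_n(G)^s$ is an $n$-Artin constant for $c(L_nS^0)$ for every compact Lie group
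$G$. In particular, \textup{(R)} holds with this constant for the Borel theory of
every $E_n$-local spectrum.
\end{cor}
\begin{proof}
Let $I$ be the fiber of $L_nS^0\to E_n$. By the theorem of Hopkins and Ravenel,
the product map $I^{\wedge s}\to L_nS^0$ is null for some $s$; see
\cite[chapter 8]{rav} and \cite[sections 3 and 4]{mat}. By Theorem \ref{main},
the class $x=b_n(G)(1-\eps_n)$ in $(L_nS^0)^0(BG)$ lifts to $I^0(BG)$. Hence
$x^s=b_n(G)^s(1-\eps_n)$ is zero, and Proposition \ref{criterion} applies.
\end{proof}

\section{Finite $p$-groups}\label{pgroups}
Let $P$ be a finite $p$-group and let $1\le n<\infty$. We first lower the
constant of Theorem \ref{main} by treating several subgroups at a time.

\begin{pro}\label{upper}
Suppose that $P$ has a normal abelian subgroup $D$ of order greater than
$p^{n(n+1)/2}$. Put $N=|P|/p^n$. Then $N(1-\eps_n)$ lies in $A(P)$. It maps to
zero in $k^0(BP)$ whenever $k$ has height at most $n$.
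\end{pro}
\begin{proof}
For $H\le P$ put $\hat H=H\,C_D(H)$. Since $D$ is abelian,
$C_D(\hat H)=C_D(H)$. The group $\hat H$ is abelian if and only if $H$ is. Call
$K$ \emph{saturated} if $\hat K=K$. Every $\hat H$ is saturated. If $K$ is
saturated and $H\le K$, then $\hat H=K$ if and only if $H\,C_D(K)=K$.

Let $K$ be saturated and nonabelian. By \eqref{marks}, the degree of
$\ind_K^P\theta_{K,C_D(K)}$ at $H$ is $p|W_PK|$ if $\hat H$ is conjugate to $K$,
and zero otherwise. Together with Lemma \ref{delta} this gives
\[ N(1-\eps_n)=\sum_{(K)}\frac{N}{p|W_PK|}\ind_K^P\theta_{K,C_D(K)}
+\sum_{(A)}\frac{N}{p|W_PA|}\ind_A^P\theta_{A,1}. \]
The first sum is over saturated nonabelian subgroups. The second is over abelian
subgroups of rank greater than $n$. By Corollary \ref{vanish} it remains to show
that all the coefficients are integers. In the second sum this holds because
$|A|\ge p^{n+1}$.

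Suppose that the coefficient of a saturated $K$ is not an integer. Then
$|K|\,|P:N_PK|\le p^n$. A $p$-group of automorphisms of $K$ stabilizes a series
with factors of order $p$, so it has order at most $p^{n(n-1)/2}$. As
$C_D(K)\le K$, we obtain
\[ |D|=|D:N_D(K)|\,|N_D(K):C_D(K)|\,|C_D(K)|
\le|P:N_PK|\,p^{n(n-1)/2}\,|K| . \]
This is at most $p^{n(n+1)/2}$, contrary to the assumption.
\end{proof}

\begin{pro}\label{lower}
If $P$ has a normal elementary abelian subgroup $D$ of rank greater than $2n$,
then $|P|/p^n$ divides $a_n(P)$.
\end{pro}
\begin{proof}
Choose $B\le D$ of rank $n$ and normal in $P$, and put $C=C_PB$. Since
$|W_PB|=|P|/p^n$, it suffices to prove that $\nu_n(B)$ is prime to $p$.

Only cosets in $C/B$ contribute to $\nu_n(B)$. Whether a coset contributes
depends only on the cyclic group it generates. So the cosets of order at least
$p^2$ contribute a multiple of $p$. The number of cosets of order at most $p$ is
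divisible by $p$, because $C/B\ne1$. A coset $gB$ of order $p$ fails to
contribute exactly when $g^p=1$. Hence $\nu_n(B)\equiv1-u$ modulo $p$, where
\[ p^nu=\#\{g\in C:g^p=1\}. \]

Note that $D\le C$. If $g^p=1$, then the solutions of $x^p=1$ in $gD$ correspond
to the kernel of $1+g+\dots+g^{p-1}=(g-1)^{p-1}$ on $D$. This operator has square
zero, so its kernel has dimension greater than $n$. Summing over the cosets of
$D$ in $C$ shows that $p$ divides $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The number $(n+1)(n+2)/2$ exceeds both $n(n+1)/2$ and $2n$. Propositions
\ref{upper}, \ref{lower} and \ref{integral} give $a_n(P)=|P|/p^n$. Propositions
\ref{upper} and \ref{criterion} show that this is an $n$-Artin constant for
$c(k)$.
\end{proof}

\begin{rem}
The constant in Theorem \ref{C} is optimal for $E_n$ itself, in two senses.
First, suppose that $N\cdot1=\sum c_A\ind_A^P1$ in $E_n^0(BP)$, with $c_A\in\zz$
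and $(A)\in\aaa_n$. The generalized character of a $P$-set counts the fixed
points of commuting $n$-tuples \cite[Example 6.16]{hkr}. So
$\sum c_A[P/A]=N\eps_n$, and $a_n(P)$ divides $N$. Second, if $P$ has exponent
$p$, then every subgroup in $\aaa_n$ has index divisible by $|P|/p^n$.
Restriction to the trivial subgroup then shows that (I), with arbitrary classes
in $E_n^0(BA)$, forces $|P|/p^n$ to divide $N$.
\end{rem}

\end{document}
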